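\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\He}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{A quantitative Benedicks theorem for the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a nonzero integrable function on $\He^n$ is supported on $B\times\R$ with
$B$ bounded, then, for a set of $\lambda$ of positive measure, the singular
values $s_k$ of $\hat f(\lambda)$ satisfy
$\sum k^{-1-1/(2n)}\log s_k>-\infty$, and this is best possible. For $B$ of
finite measure and Weyl transforms of rank $N$ we prove an inequality of
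Nazarov type with constant $C\exp(CN|B|^{1/n})$, in which the power of $|B|$
is optimal. The method also gives Nazarov's inequality in the Euclidean plane
with its conjectured exponent.
\end{abstract}

\maketitle

\section{Introduction}

A nonzero function and its Fourier transform cannot both live on small sets.
The many forms of this principle are surveyed in \cite{FS} and \cite{HJ}.
Benedicks \cite{B} and Amrein and Berthier \cite{AB} proved it for sets of
finite measure, and Nazarov \cite{N} turned their theorem into an inequality
with an explicit constant.

On the Heisenberg group the Fourier transform is operator valued, and
Narayanan and Ratnakumar \cite{NR} took finite rank as the notion of
smallness. They proved that a function supported on $B\times\R$ vanishes if
$B$ is compact and its Fourier transforms have finite rank, or if $B$ has
finite measure and they have rank one. Vemuri \cite{V} extended this to finite
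measure and finite rank. Here we ask how close to an operator of finite rank
the Fourier transform can be.

We use the conventions of \cite{NR}. The group $\He^n$ is $\C^n\times\R$ with
the product $(z,t)(w,s)=(z+w,t+s+\frac12[z,w])$, where
$[z,w]=\Im(z\cdot\bar w)$. For $\lambda\ne0$ it acts on $L^2(\R^n)$ by
$$\pi_\lambda(z,t)\varphi(u)=e^{i\lambda t}
e^{i\lambda(x\cdot u+\frac12x\cdot y)}\varphi(u+y),\qquad z=x+iy.$$
For $f\in L^1(\He^n)$ the operator
$\hat f(\lambda)=\int f(z,t)\pi_\lambda(z,t)\,dz\,dt$ is compact. Let
$s_1(\lambda)\ge s_2(\lambda)\ge\dots$ be its singular values, and put
$\log0=-\infty$.

\begin{Theorem}\label{main}
Let $f\in L^1(\He^n)$ vanish outside $B\times\R$, where $B\subset\C^n$.

I. If $B$ is bounded and, for almost every $\lambda$,
\begin{equation}\label{logsum}
\sum_{k\ge1}k^{-1-\frac1{2n}}\log s_k(\lambda)=-\infty,
\end{equation}
then $f\equiv0$. This is best possible: if
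$1\ge\beta_1\ge\beta_2\ge\dots>0$ and
$\sum k^{-1-1/(2n)}\log\beta_k>-\infty$, then every neighbourhood of the
identity supports a smooth $f\not\equiv0$ with
$s_k(\lambda)\le C_\lambda\beta_k$ for all $k$ and all $\lambda\ne0$.

II. Let $B$ have finite measure. Suppose that, for almost every $\lambda$,
$s_k(\lambda)^{1/k}\to0$ if $n=1$, and $s_k(\lambda)=O(e^{-k^\gamma})$ for
some $\gamma>\frac12$ if $n\ge2$. Then $f\equiv0$.
\end{Theorem}

Part II comes from an inequality for the Weyl transform, which we normalize as
$$W(F)=\int_{\C^n}F(z)U(z)\,dz,\qquad U(z)=\pi_{2\pi}(z,0).$$
Unmarked norms are $L^2$ norms or Hilbert--Schmidt norms, $\|F\|_E$ is the
$L^2$ norm over $E$, and $|E|$ is the measure of $E$. The distance from $T$ to
the operators of rank at most $N$ is
$\sigma_N(T)=(\sum_{k>N}s_k(T)^2)^{1/2}$.

\begin{Theorem}\label{weyl}
Let $a\ge b\ge1/n$ and $a+b>1$. There is $C=C(n,a,b)$ such that, for all
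$F\in L^2(\C^n)$, all $B\subset\C^n$ of finite measure and all integers
$N\ge1$,
\begin{equation}\label{ineq}
\|F\|\le C\exp\big(CN^a|B|^b\big)\big(\|F\|_{B^c}+\sigma_N(W(F))\big).
\end{equation}
Conversely, if \eqref{ineq} holds with exponents $a,b>0$, then
$a\ge b\ge1/n$.
\end{Theorem}

Thus all admissible exponents are determined for $n=1$, and for $n=2$ only the
point $a=b=\frac12$ is undecided. In every dimension one may take $a=1$ and
the optimal value $b=1/n$. The proof uses the following Euclidean result, in
which $\hat g(\xi)=\int g(x)e^{-2\pi ix\cdot\xi}dx$.

\begin{Theorem}\label{euclid}
Let $d\ge2$. There is $C=C(d)$ such that, for all $g\in L^2(\R^d)$ and all
$S,\Sigma\subset\R^d$ of finite measure,
$$\|g\|\le C\exp\big(C\sqrt{|S||\Sigma|}\big)
\big(\|g\|_{S^c}+\|\hat g\|_{\Sigma^c}\big).$$
\end{Theorem}

\noindent{\bf Remark I:} Part II of Theorem \ref{main} contains the theorems
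of \cite{NR} and \cite{V}. Ghosh and Srivastava \cite{GS1,GS2} used the method
of \cite{AB} to obtain strong annihilating pairs consisting of a set of finite
measure and a fixed finite dimensional subspace. The constant in \eqref{ineq}
depends only on the measure and the dimension. For $N=1$, Theorem \ref{weyl}
says that the Fourier--Wigner transform
$A(\varphi,\psi)(z)=\langle U(z)\varphi,\psi\rangle$ satisfies
$$\|\varphi\|\,\|\psi\|\le Ce^{C|B|^{1/n}}\|A(\varphi,\psi)\|_{B^c}.$$
The qualitative form of this is due to Jaming \cite{J1} and Janssen \cite{Ja}.
The usual route to a uniform bound (see \cite[\S3.3]{GJ} for finite groups)
applies Theorem \ref{nj} below in $\R^{2n}$, and gives the exponent $|B|^2$.

\medskip
\noindent{\bf Remark II:} Bagchi, Ganguly, Sarkar and Thangavelu \cite{BGST}
proved an Ingham theorem on $\He^n$ in which $\hat f(\lambda)^*\hat f(\lambda)$
is dominated by a decaying function of the Hermite operator. They need much
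less than bounded support, but their decay refers to the Hermite basis, while
\eqref{logsum} refers to no basis. For compactly supported symbols, membership
of $W(F)$ in the Schatten classes is characterized in \cite{MV}. As for
Theorem \ref{euclid}, the expected exponent is $(|S||\Sigma|)^{1/d}$, which
Gaussians show to be the least possible; see \cite{J2}. That paper obtains it
when one of the sets is close to a ball, and obtains $|S||\Sigma|$ in general.
Theorem \ref{euclid} gives the expected exponent for $d=2$ and arbitrary sets.

\medskip
\noindent{\bf Remark III:} Some natural statements are not proved here. We do
not know whether \eqref{logsum} suffices for every $B$ of finite measure. The
Gaussians used below suggest that $N^a|B|^b$ in \eqref{ineq} can be replaced
by $|B|^{1/n}+(N|B|)^{1/(2n)}$, and we do not reach this. Nor do we reach the
expected exponent in Theorem \ref{euclid} for $d\ge3$.

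\medskip
We now collect the facts about $W$ that are needed; see \cite[Chapter 1]{F}.
The kernel of $T=W(F)$ is given by
\begin{equation}\label{kernel}
T(u,u+y)=\int_{\R^n}F(x+iy)e^{2\pi ix\cdot(u+y/2)}\,dx.
\end{equation}
Hence $W$ is unitary from $L^2(\C^n)$ onto the Hilbert--Schmidt class, and an
integrable $F$ lies in $L^2$ if $W(F)$ is Hilbert--Schmidt. If $T$ has finite
rank, then $W^{-1}T(z)=\tr(TU(z)^*)$, so that
\begin{equation}\label{sup}
|W^{-1}T(z)|\le(\rk T)^{1/2}\|T\|.
\end{equation}
We also have
\begin{equation}\label{moyal}
U(w)^*U(z)U(w)=e^{2\pi i[z,w]}U(z),\qquad
\|A(\varphi,\psi)\|=\|\varphi\|\,\|\psi\|.
\end{equation}
The normalized Hermite functions are $h_\alpha$, with
$h_0(u)=2^{n/4}e^{-\pi|u|^2}$ and $A(h_0,h_0)(z)=e^{-\pi|z|^2/2}$.

Our starting point is the following theorem, due to Nazarov \cite{N} for $d=1$
and to Jaming \cite{J2} in general.

\begin{Theorem}\label{nj}
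For $d\ge1$ there is $C=C(d)$ such that, for all $g\in L^2(\R^d)$ and all
$S,\Sigma\subset\R^d$ of finite measure,
$\|g\|\le Ce^{C|S||\Sigma|}(\|g\|_{S^c}+\|\hat g\|_{\Sigma^c})$.
\end{Theorem}

When $|S||\Sigma|$ is small we use instead the elementary estimate
\begin{equation}\label{ds}
\|g\|_S\le(|S||\Sigma|)^{1/2}\|g\|+\|\hat g\|_{\Sigma^c},
\end{equation}
as in Donoho and Stark \cite{DS}.

\section{Proof of the main result}

We begin with a lemma that selects the scale at which Theorem \ref{nj} will be
applied.

\begin{Lemma}\label{select}
Let $p\ge1$ and $\tau_0>0$. Let $r:[\tau_0,\infty)\to[0,\infty)$ be
nonincreasing and eventually zero, with $r(\tau_0)>0$. Then there is
$\tau\ge\tau_0$ such that $r(\tau)>0$ and
$$r(\ell)\le2(\tau/\ell)^p\,r(\tau)\qquad(\ell\ge\tau_0).$$
In particular $r(4\tau)\le r(\tau)/2$.
\end{Lemma}

\noindent{\bf Proof:} Choose $\tau$ so that $\tau^pr(\tau)$ is at least half
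of $\sup_\ell\ell^pr(\ell)$. \hfill$\Box$

\medskip
The Euclidean theorem shows the method in its simplest form. We apply Theorem
\ref{nj} to the rows and to the columns of a partial Fourier transform, a
device familiar from finite groups \cite{M}. To control the errors, we first
pass to an almost extremal pair of sets. In this proof and in that of Theorem
\ref{weyl}, we fix first a large $\tau_0\ge2$ and then a large $A$. The
constants $C$ inside the proofs do not depend on $\tau_0$ or $A$.

\medskip
\noindent{\bf Proof of Theorem \ref{euclid}:} We may assume that neither set
is null and, after a dilation, that $|S|=|\Sigma|$. Fix $\eps_0>0$. For
$S'\subset S$ and $\Sigma'\subset\Sigma$ put
$$\delta(S',\Sigma')=\|g\|_{S'^c}+\|\hat g\|_{\Sigma'^c}+\eps_0 .$$
Choose $(S_*,\Sigma_*)$ at which
$\log\delta(S',\Sigma')+A|S'|+A|\Sigma'|$ is within $1$ of its infimum, and
let $\eps=\delta(S_*,\Sigma_*)$. Then
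$\eps\le e^{1+2A|S|}\delta(S,\Sigma)$, so it is enough to prove
$\|g\|\le e^{\tau_0}\eps$ and let $\eps_0\to0$. For $\ell\ge2$ we have
\begin{equation}\label{layer}
E\subset S_*,\quad\|g\|_E\le e^\ell\eps\quad\Longrightarrow\quad
|E|\le2\ell/A.
\end{equation}
Indeed, deleting $E$ multiplies $\delta$ by at most $1+e^\ell$, so
$A|E|\le1+\log(1+e^\ell)$. The same holds for $\hat g$ and $\Sigma_*$.

Write points of $\R^d=\R\times\R^{d-1}$ as $(x,y)$, with dual variables
$(\xi,\eta)$. Let $r(\ell)$ be the least number for which there are
$X\subset\R$ and $Y\subset\R^{d-1}$ of measure at most $r(\ell)$ with
$$\|g\|_{x\notin X}\le e^\ell\eps,\qquad
\|\hat g\|_{\eta\notin Y}\le e^\ell\eps .$$
The minimum is attained, by rearranging the marginals. We must show that
$r(\tau_0)=0$. If not, take $\tau$ from Lemma \ref{select} with $p=1$, and
write $r=r(\tau)$.

Let $X_0,Y_0$ be the sets for $\ell=4\tau$; they have measure at most $r/2$.
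By \eqref{layer}, the sets $E=S_*\cap\{x\notin X_0\}$ and
$E'=\Sigma_*\cap\{\eta\notin Y_0\}$ have measure at most $8\tau/A$. With $E_x$
the section of $E$ over $x$, put
$$X=X_0\cup\{x:|E_x|>32\tau/(Ar)\}.$$
Then $|X|\le3r/4$. We claim that $\|g\|_{x\notin X}\le e^\tau\eps$. The same
argument, with the roles of $(g,x)$ and $(\hat g,\eta)$ exchanged, gives a set
$Y$ with $|Y|\le3r/4$ and $\|\hat g\|_{\eta\notin Y}\le e^\tau\eps$. This
contradicts the definition of $r$.

Suppose that $\tau\ge2\tau_0$. Then $r(\tau/2)\le4r$, so there is $Y_1$ with
$|Y_1|\le4r$ and $\|\hat g\|_{\eta\notin Y_1}\le e^{\tau/2}\eps$. For
$x\notin X$ we have $|E_x||Y_1|\le128\tau/A$. Apply Theorem \ref{nj} to
$g(x,\cdot)$ and integrate over $x\notin X$. This gives
$$\|g\|_{x\notin X}\le Ce^{C\tau/A}(1+e^{\tau/2})\eps\le e^\tau\eps$$
if $\tau_0$ and $A$ are large.

Suppose that $\tau<2\tau_0$. Write $g=g_0+g_1$, where
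$\hat g_0=\hat g\,1_{\{\eta\in Y_0\}}$. Both $\|g_0\|_{x\notin X}$ and
$\|g_1\|$ are at most $e^{4\tau}\eps$. Let
$E_0=S_*\cap\{x\notin X\}\subset E$. Apply \eqref{ds} to $g_0(x,\cdot)$ with
the sets $E_x,Y_0$, and to $g_1$ with the sets $E,E'$. We obtain
$$\|g_0\|_{E_0}\le(16\tau/A)^{1/2}e^{4\tau}\eps,\qquad
\|g_1\|_{E_0}\le(8\tau/A)e^{4\tau}\eps+\eps.$$
If $A$ is large in terms of $\tau_0$, then
$\|g\|_{x\notin X}\le\eps+\|g\|_{E_0}\le3\eps\le e^\tau\eps$. \hfill$\Box$

\medskip
We turn to the Weyl transform. The case $b>1$ of \eqref{ineq} follows from the
case $a=b=1$, since $N|B|\le1+N^a|B|^b$. So let $b\le1$, and put $m=1/b$ and
$q=a/b$. The hypotheses become
$$1\le m\le n,\qquad q\ge1,\qquad q>m-1 .$$
Let $d=n$ if $m\le2$, and $d=1$ if $m>2$. Put $\cH=L^2(\R^{n-d})$, which is
$\C$ if $d=n$, and identify $L^2(\R^n)$ with $L^2(\R^d;\cH)$. A
Hilbert--Schmidt operator $T$ then has a kernel $T(u,v)$, $u,v\in\R^d$, whose
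values are Hilbert--Schmidt operators on $\cH$. Its diagonals are the
functions $T_y(u)=T(u,u+y)$.

Write points of $\C^n$ as $(x+iy,z')$ with $x,y\in\R^d$ and $z'\in\C^{n-d}$.
For a square integrable function $K$ on $\R^d$ with Hilbert--Schmidt values,
let $\cG K(x,z')$ be the Fourier transform in $u$ of $W^{-1}(K(u))(z')$. Here
$W$ is the Weyl transform on $\C^{n-d}$, read as the identity if $d=n$. The
map $\cG$ is unitary, and by \eqref{kernel},
\begin{equation}\label{diag}
|W^{-1}T(x+iy,z')|=|\cG T_y(x,z')|.
\end{equation}
For $X\subset\R^d$ we write
$$\|T\|_{y\notin X}=\Big(\int_{X^c}\|T_y\|^2dy\Big)^{1/2}
=\|W^{-1}T\|_{y\notin X}.$$

An operator of small rank which lives on few diagonals also lives on few
columns. The next lemma is a quantitative relative of \cite[Lemma 2.1]{NR}.

\begin{Lemma}\label{cover}
Let $\rk T\le N$ and $|X|<\infty$. There is a measurable family $P(v)$ of
orthogonal projections on $\cH$, regarded as a multiplication operator $P$,
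such that
$$\int_{\R^d}(\rk P(v))^q\,dv\le2N^q|X|,\qquad
\|T(1-P)\|\le\sqrt2\,\|T\|_{y\notin X}.$$
There is also such a family $P'$ with $(1-P')T$ in place of $T(1-P)$.
\end{Lemma}

\noindent{\bf Proof:} Let $Q$ be the projection onto the range of $T$, and let
$\chi_v$ be multiplication by the indicator of $v-X$. Let $\Pi_v$ be the
spectral projection of $Q\chi_vQ$ for $(\frac12,1]$. Then $\rk\Pi_v\le N$ and
$$\int\rk\Pi_v\,dv\le2\int\tr(Q\chi_vQ)\,dv\le2N|X|.$$
For $h$ in the range of $Q$ we have
$$\|(1-\chi_v)h\|^2=\langle(Q-Q\chi_vQ)h,h\rangle
\ge\tfrac12\|(1-\Pi_v)h\|^2.$$
The column $T^v=T(\cdot,v)$ maps $\cH$ into the range of $Q$. Let $P(v)$ be
the projection onto $(\ker\Pi_vT^v)^\perp$. It depends measurably on $v$, its
rank is at most that of $\Pi_v$, and
$$\|T^v(1-P(v))\|^2\le\|(1-\Pi_v)T^v\|^2\le2\|(1-\chi_v)T^v\|^2 .$$
Integrate in $v$. For $P'$, apply the result to $T^*$ and $-X$. \hfill$\Box$

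\medskip
If rows and columns are removed together, the error is squared, apart from a
term of small rank.

\begin{Lemma}\label{square}
Let $\rk T\le N$, let $1\le\nu\le N$, and suppose that
$\sigma_{N-\nu}(T)>0$. If $R,R'$ are bounded operators with $\|TR\|\le\delta$
and $\|R'T\|\le\delta$, then
$$\sigma_{2\nu-2}(R'TR)\le\delta^2/\sigma_{N-\nu}(T).$$
\end{Lemma}

\noindent{\bf Proof:} Let $T_1$ be the sum of the first $N-\nu+1$ terms of the
singular value decomposition of $T$, and let $T_1^+$ be its pseudoinverse.
Then $T_1=TT_1^+T$, $\rk(T-T_1)\le\nu-1$, and
$$\|T_1^+\|_{op}=1/s_{N-\nu+1}(T)\le\sqrt\nu/\sigma_{N-\nu}(T).$$
Write $R'T=L_1+L_2$ with $\rk L_1\le\nu-1$ and
$\|L_2\|_{op}=s_\nu(R'T)\le\delta/\sqrt\nu$. In
$$R'TR=R'(T-T_1)R+L_1T_1^+TR+L_2T_1^+TR,$$
the first two terms have total rank at most $2\nu-2$. The third has
Hilbert--Schmidt norm at most $\delta^2/\sigma_{N-\nu}(T)$. \hfill$\Box$

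\medskip
The next lemma is the uncertainty inequality for a single diagonal.

\begin{Lemma}\label{mixed}
If $m>2$, assume Theorem \ref{weyl} in dimension $n-1$. Let $K$ be square
integrable with Hilbert--Schmidt values, and put $\rho(u)=\rk K(u)$. Let
$E\subset\R^d\times\C^{n-d}$, and suppose that $|E|$ and $\int\rho^q$ are
finite, with product $M$. Then
\begin{align}
\|\cG K\|_E&\le\Big(|E|\int\rho\Big)^{1/2}\|K\|\le M^{1/2}\|K\|,
\label{mix1}\\
\|K\|&\le C\exp(CM^{1/m})\,\|\cG K\|_{E^c}.\label{mix2}
\end{align}
\end{Lemma}

\noindent{\bf Proof:} By \eqref{sup},
$|\cG K|\le\int\rho(u)^{1/2}\|K(u)\|\,du\le(\int\rho)^{1/2}\|K\|$, which gives
\eqref{mix1}. If $m\le2$, then $K$ is a scalar function supported on a set of
measure $\int\rho^q$. So \eqref{mix2} follows from Theorem \ref{nj} if $m=1$,
and from Theorem \ref{euclid} if $1<m\le2$, in which case $n\ge2$.

Let $m>2$ and $M>0$, and write $g(u,z')=W^{-1}(K(u))(z')$. For $i\ge0$ put
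$$Y_i=\{\rho\ge2^i\},\qquad M_i=2^{-i(q-m+1)}M,\qquad
\delta_i=\|\cG K\|_{E^c}+\|K\|_{Y_i^c}.$$
Thus $\delta_0=\|\cG K\|_{E^c}$ and $|E||Y_i|\le2^{-i(m-1)}M_i$. Let $E_i$ be
the set of $z'$ for which $|E_{z'}||Y_i|>M_i^{1/m}$. By Chebyshev's
inequality,
$$2^i|E_i|^{1/(m-1)}\le M_i^{1/m}.$$
Theorem \ref{nj}, applied to $g(\cdot,z')$ for $z'\notin E_i$, gives
$\|g\|_{z'\notin E_i}\le C\exp(CM_i^{1/m})\delta_i$. For $u\notin Y_{i+1}$ the
rank of $K(u)$ is less than $2^{i+1}$. So Theorem \ref{weyl} in dimension
$n-1$, with the exponents $1$ and $1/(m-1)$, gives
$\|K(u)\|\le C\exp(CM_i^{1/m})\|g(u,\cdot)\|_{E_i^c}$. Therefore
$$\delta_{i+1}\le C\exp(CM_i^{1/m})\,\delta_i .$$
Let $I$ be the first index with $M_I\le\frac14$. The $M_i$ decrease
geometrically and $I\le C\log(2+M)$, so
$\delta_I\le C\exp(CM^{1/m})\delta_0$. Finally,
$|E|\int_{Y_I}\rho\le2^{-I(q-1)}M\le\frac14$. By \eqref{mix1} applied to
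$K1_{Y_I}$, we get $\|K\|_{Y_I}\le\frac12\|K\|_{Y_I}+\delta_I$. Hence
$\|K\|\le3\delta_I$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{weyl}:} We argue by induction on $n$, so
that Lemma \ref{mixed} is available; no hypothesis is needed for $n\le2$.
Assume $|B|>0$ and put
$$\Phi=N^a|B|^b=(N^q|B|)^{1/m},\qquad\theta=1-\frac{m-1}q\in(0,1],\qquad
p=\frac m\theta.$$

{\it Step 1: an almost extremal pair.} Fix $\eps_0>0$. For $0\le N'\le N$ and
$B'\subset B$ put
$\delta(N',B')=\|F\|_{B'^c}+\sigma_{N'}(W(F))+\eps_0$. Choose $(N_*,B_*)$ at
which
$$\log\delta(N',B')+A\Phi\Big(\frac{N'}N+\frac{|B'|}{|B|}\Big)$$
is within $1$ of its infimum, and let $\eps=\delta(N_*,B_*)$. Then
$\eps\le e^{1+2A\Phi}\delta(N,B)$. Let $T$ be the sum of the first $N_*$ terms
of the singular value decomposition of $W(F)$, and let $F_*=W^{-1}T$. Then
$\|F-F_*\|\le\eps$ and $\|F_*\|_{B_*^c}\le\eps$. It is enough to prove
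$\|T\|\le e^{\tau_0}\eps$.

For $\ell\ge2$, $E\subset B_*$ and $0\le\nu\le N_*$ we have
\begin{align}
\|F_*\|_E\le e^\ell\eps\quad&\Longrightarrow\quad|E|\le2\ell|B|/(A\Phi),
\label{layerB}\\
\sigma_{N_*-\nu}(T)\le e^\ell\eps\quad&\Longrightarrow\quad
\nu\le2\ell N/(A\Phi).\label{layerN}
\end{align}
Indeed, deleting $E$, or lowering $N_*$ by $\nu$, multiplies $\delta$ by at
most $e^\ell+2$, and $1+\log(e^\ell+2)\le2\ell$.

Let $r(\ell)$ be the least measure of a set $X\subset\R^d$ with
$\|T\|_{y\notin X}\le e^\ell\eps$. We must show that $r(\tau_0)=0$. If not,
take $\tau$ from Lemma \ref{select}, and put
$$r=r(\tau),\qquad\kappa=\min\big(1,\tau/(A\Phi)\big).$$
Note that $\kappa\Phi\le\tau/A$.

{\it Step 2: the sections of $B_*$.} Choose $X_0$ with $|X_0|\le r/2$ and
$\|T\|_{y\notin X_0}\le e^{4\tau}\eps$. By \eqref{layerB}, the set
$E=B_*\cap\{y\notin X_0\}$ has measure at most $8\kappa|B|$. Put
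$$X=X_0\cup\{y:|E_y|>32\kappa|B|/r\}.$$
Then $|X|\le3r/4$. We shall reach a contradiction by proving
\begin{equation}\label{goal}
\|T\|_{y\notin X}\le e^\tau\eps .
\end{equation}

{\it Step 3: lowering the rank.} Let $\tau_1=\kappa^{-\theta}\tau$. By the
choice of $\tau$, $r(\tau_1)\le2\kappa^mr$. Lemma \ref{cover} gives $P$ and
$P'$ with
$$\|T(1-P)\|,\ \|(1-P')T\|\le\sqrt2\,e^{\tau_1}\eps,$$
and with $\int(\rk P)^q$ and $\int(\rk P')^q$ at most $4\kappa^mN^qr$. We
claim that $D=(1-P')T(1-P)$ can be written as $D_1+D_2$, where
\begin{equation}\label{D}
N_1:=\rk D_1\le8\kappa^{1-\theta}N,\qquad\|D_2\|\le2\eps .
\end{equation}
If $\kappa=1$, take $D_2=0$. If $\kappa<1$, then
$\tau_1/(A\Phi)=\kappa^{1-\theta}$; put
$\nu=\lfloor4\kappa^{1-\theta}N\rfloor+1$. If $\nu>N_*$, again take $D_2=0$.
Otherwise \eqref{layerN} gives $\sigma_{N_*-\nu}(T)>e^{2\tau_1}\eps$, and then
Lemma \ref{square} gives $\sigma_{2\nu-2}(D)\le2\eps$. This proves \eqref{D}.
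By the definition of $\theta$,
\begin{equation}\label{N1}
N_1^q\le8^q\kappa^{m-1}N^q .
\end{equation}

{\it Step 4: lowering the rank on each diagonal.} Let
$\ell=\max(\tau_0,\tau/2)$, so that $r(\ell)\le2^{p+1}r$. Choose $X_1$ with
$|X_1|=r(\ell)$ and $\|T\|_{y\notin X_1}\le e^\ell\eps$. The kernel of $D$ is
$(1-P'(u))T(u,v)(1-P(v))$, so $\|D_1\|_{y\notin X_1}\le(e^\ell+2)\eps$. Lemma
\ref{cover}, applied to $D_1$, gives $P''$ such that
$\int(\rk P'')^q\le CN_1^qr$ and $D_3=D_1(1-P'')$ satisfies
$$\|D_3\|\le2e^\ell\eps,\qquad\rk D_3\le N_1 .$$
Now $T=K+D_2+D_3$, where $K=P'T+(1-P')TP+D_1P''$. We have
$$\rk K(u,v)\le\rk P'(u)+\rk P(v)+\rk P''(v).$$
With \eqref{N1} this gives
$\int(\rk K_y(u))^qdu\le C\kappa^{m-1}N^qr$ for almost every $y$. For
$y\notin X$ the section of $B_*$ over $y$ is $E_y$, and therefore
\begin{equation}\label{product}
|E_y|\int(\rk K_y(u))^q\,du\le C\kappa^mN^q|B|\le C(\tau/A)^m .
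\end{equation}

{\it Step 5: proof of \eqref{goal}.} Suppose that $\tau\ge2\tau_0$. Then
$\ell=\tau/2$ and
$$\|W^{-1}K\|_{B_*^c}\le\eps+\|D_2\|+\|D_3\|\le5e^{\tau/2}\eps.$$
Apply \eqref{mix2} to $K_y$ for $y\notin X$, using \eqref{diag} and
\eqref{product}, and integrate in $y$. We obtain
$$\|T\|_{y\notin X}\le\|K\|_{y\notin X}+\|D_2\|+\|D_3\|
\le Ce^{C\tau/A}e^{\tau/2}\eps.$$
This is at most $e^\tau\eps$ if $\tau_0$ and $A$ are large.

Suppose that $\tau<2\tau_0$. Both $\|K\|_{y\notin X}$ and $\|D_3\|$ are then
at most $Ce^{8\tau_0}\eps$. Let $E_0=B_*\cap\{y\notin X\}\subset E$. By
\eqref{N1}, $N_1|E|\le N_1^q|E|\le C(\tau/A)^m$. Using \eqref{mix1} and
\eqref{product} for $K$, and \eqref{sup} for $D_3$, we get
$$\|W^{-1}K\|_{E_0}+\|W^{-1}D_3\|_{E_0}
\le C(\tau_0/A)^{m/2}e^{8\tau_0}\eps\le\eps$$
if $A$ is large in terms of $\tau_0$. Hence
$$\|T\|_{y\notin X}\le\|F_*\|_{B_*^c}+\|D_2\|+\eps\le4\eps\le e^\tau\eps.$$
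This proves \eqref{goal}, and with it \eqref{ineq}.

{\it Step 6: the converse.} For $\mu\ge1$ let $F(z)=e^{-\pi\mu|z|^2/2}$. By
Mehler's formula,
$$W(F)h_\alpha=c_\mu\Big(\frac{\mu-1}{\mu+1}\Big)^{|\alpha|}h_\alpha.$$
For $L\ge1$, take $B=\{|z|\le L/\sqrt\mu\}$ and $N=\lceil\mu L^2\rceil^n$.
Since $(\frac{\mu-1}{\mu+1})^\mu\le e^{-2}$, both $\|F\|_{B^c}$ and
$\sigma_N(W(F))$ are at most $C_ne^{-L^2}\|F\|$, uniformly in $\mu$. If $a<b$,
then $N^a|B|^b\to0$ as $\mu\to\infty$ with $L$ fixed, and \eqref{ineq} fails
for large $L$. If $\mu=1$, then $W(F)$ has rank one, so we may take $N=1$.
Letting $L\to\infty$ shows that $b\ge1/n$. \hfill$\Box$

\medskip
For bounded sets we use complex analysis instead. We need a vector valued form
of a standard estimate for logarithmic derivatives.

\begin{Lemma}\label{logder}
Let $L,r\ge1$, and let $\Psi$ be an entire function with values in a separable
Hilbert space. Suppose that $\|\Psi(\zeta)\|\le e^{Lr}$ for $|\zeta|\le17r$,
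and that $\|\Psi(x_0)\|\ge e^{-Lr}$ for some $x_0\in[-r,r]$. Then, for
$\Lambda>0$,
$$\big|\{x\in[-r,r]:\|\Psi'(x)\|>\Lambda\|\Psi(x)\|\}\big|\le CLr/\Lambda .$$
\end{Lemma}

\noindent{\bf Proof:} First let $g$ be a scalar entire function with
$g(x_0)\ne0$ and $|g|\le e^{CLr}|g(x_0)|$ on the disc
$\Delta=\{|\zeta-x_0|\le8r\}$. By Jensen's formula it has $J\le CLr$ zeros
$\zeta_j$ with $|\zeta_j-x_0|\le4r$. By the Borel--Carath\'eodory inequality,
$|g'/g-\sum(x-\zeta_j)^{-1}|\le CL$ on $[-r,r]$; see
\cite[\S3.9, Lemma $\alpha$]{T}. The sum exceeds $\Lambda$ in modulus on a
subset of $\R$ of measure at most $8J/\Lambda$, by \cite[Lemma 1.2]{N}. This
proves the estimate for $g$, since it is trivial when $\Lambda\le CL$.

For $\Psi$, we project onto finite dimensional subspaces containing
$\Psi(x_0)$ and use Fatou's lemma. So assume that the dimension is finite. Let
$g=\langle\Psi,\xi\rangle$, where $\xi$ is a standard complex Gaussian vector.
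Cauchy's formula on $|\zeta-x_0|=16r$ shows that $\max_\Delta|g|$ has
expectation at most $2e^{Lr}$. Hence there is an absolute constant $c_0$ such
that, for each fixed $x$, the four inequalities
\begin{gather*}
\max_\Delta|g|\le c_0e^{Lr},\qquad|g(x_0)|\ge e^{-Lr}/c_0,\\
|g(x)|\le c_0\|\Psi(x)\|,\qquad|g'(x)|\ge\|\Psi'(x)\|/c_0
\end{gather*}
hold together with probability at least $\frac12$. The first two put $g$ in
the scalar case. If $\|\Psi'(x)\|>\Lambda\|\Psi(x)\|$, the last two give
$|g'(x)|>\Lambda c_0^{-2}|g(x)|$. Fubini's theorem completes the proof.
\hfill$\Box$

\begin{Theorem}\label{compact}
If $F\in L^1(\C^n)$ is compactly supported and not zero, then the singular
values $s_k$ of $W(F)$ satisfy $\sum k^{-1-1/(2n)}\log s_k>-\infty$.
\end{Theorem}

\noindent{\bf Proof:} Assume that $\|F\|_1=1$ and that $F$ vanishes for
$|z|>R$. Let $T=W(F)$. For $w\in\C^n$, identified with $\R^{2n}$, put
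$$\Psi(w)=U(w)^*TU(w)h_0=\int F(z)e^{2\pi i[z,w]}U(z)h_0\,dz,$$
and $H(w)=\langle\Psi(w),h_0\rangle$. These functions extend holomorphically
to $\C^{2n}$, with $|H(w)|\le\|\Psi(w)\|\le e^{2\pi R|\Im w|}$. The function
$H$ is a Fourier transform of $F(z)e^{-\pi|z|^2/2}$, so it is not zero. After
conjugating $T$ by some $U(w_0)$, we may assume $H(0)\ne0$.

Choose $\eta>0$ so that $|H(i\eta e)|\ge|H(0)|/2$ for all unit vectors
$e\in\R^{2n}$. Poisson's inequality in the upper half plane gives
$$\log|H(i\eta e)|\le2\pi R\eta+
\frac1\pi\int_\R\frac{\eta\log|H(xe)|}{x^2+\eta^2}\,dx.$$
Integrating over $e$, we find that
$\int_{\R^{2n}}(1+|w|)^{-2n-1}\log(1/|H(w)|)\,dw<\infty$. So the mean
$\ell(r)$ of $\log(1/|H|)$ over the cube $I_r=[-r,r]^{2n}$ satisfies
\begin{equation}\label{mean}
\ell(r)\le Cr\quad(r\ge1),\qquad\int_1^\infty\frac{\ell(r)}{r^2}\,dr<\infty .
\end{equation}
In this proof constants may depend on $F$, but not on $r$.

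Fix $r\ge1$. On at least half of $I_r$ we have $\|\Psi\|\ge e^{-2\ell(r)}$.
Apply Lemma \ref{logder} on each coordinate line that meets this part of
$I_r$; by \eqref{mean}, $L$ can be taken independent of $r$. For a large
constant $\Lambda$ we obtain $Y\subset I_r$ with $|Y|\ge|I_r|/4$ on which
$$\|\Psi\|\ge e^{-2\ell(r)},\qquad
\|\partial_j\Psi\|\le\Lambda\|\Psi\|\quad(1\le j\le2n).$$

Let $\mathfrak a_j=\partial/\partial u_j+2\pi u_j$ be the annihilation
operators. Since $\mathfrak a_jU(z)h_0=2\pi iz_jU(z)h_0$, the vector
$\mathfrak a_j\Psi(w)$ is a combination, with unimodular coefficients, of two
first derivatives of $\Psi$. On $Y$ we therefore have
$$4\pi\sum_\alpha|\alpha|\,|\langle\Psi,h_\alpha\rangle|^2
=\sum_{j=1}^n\|\mathfrak a_j\Psi\|^2\le4n\Lambda^2\|\Psi\|^2 .$$
So there is a projection $P$ of finite rank, independent of $r$, with
$\|(1-P)\Psi\|\le\frac14\|\Psi\|$ on $Y$. Put $P_w=U(w)PU(w)^*$.

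Suppose that $s_k\le\frac14e^{-2\ell(r)}$. Choose a projection $Q$ of rank
less than $k$ with $\|(1-Q)T\|_{op}\le s_k$. For $w\in Y$, the unit vector
$\psi=TU(w)h_0/\|\Psi(w)\|$ satisfies $\|(1-Q)\psi\|\le\frac14$ and
$\|(1-P_w)\psi\|\le\frac14$. Hence $\|P_wQ\|\ge\frac12$, and by \eqref{moyal},
$$\tfrac14|Y|\le\int\|P_wQ\|^2\,dw=\rk P\cdot\rk Q<k\rk P .$$
Thus there is $c\in(0,1]$ such that $\log(1/s_k)\le2\ell(r)+\log4$ whenever
$r\ge r_k:=(k/c)^{1/(2n)}$. Integrate this against $r^{-2}dr$ over
$[r_k,r_{k+1}]$, an interval whose mass is comparable to $k^{-1-1/(2n)}$. Then
sum over $k$ and use \eqref{mean}. \hfill$\Box$

\medskip
We can now return to the group.

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} Let
$f^\lambda(z)=\int f(z,t)e^{i\lambda t}dt$. A change of variables gives
$\hat f(\lambda)=W(F)$, where
$$F(x+iy)=(2\pi/|\lambda|)^nf^\lambda(2\pi x/\lambda+iy).$$
This function is integrable and vanishes outside a linear image $B_\lambda$ of
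$B$. To prove that $f\equiv0$, it is enough to show that $F=0$ for almost
every $\lambda$.

In part II, $W(F)$ is Hilbert--Schmidt, so $F\in L^2$. Apply Theorem
\ref{weyl} with $a=b=1$ if $n=1$, and with $a=b\in(\frac12,\gamma)$ if
$n\ge2$. It gives
$$\|F\|\le C\exp\big(C(N|B_\lambda|)^b\big)\,\sigma_N(\hat f(\lambda)),$$
and the right side tends to $0$ as $N\to\infty$. In part I, Theorem
\ref{compact} gives $F=0$.

It remains to prove that part I is best possible. The function
$\omega_0(r)=\log(1/\beta_{\lceil r^{2n}\rceil})$ is nondecreasing, and
$\int_1^\infty\omega_0(r)r^{-2}dr<\infty$. Choose $r_j\ge j$ with
$\int_{r_j}^\infty\omega_0(jr)r^{-2}dr\le2^{-j}$, and put
$\omega(r)=\sum_{r_j\le r}\omega_0(jr)$. Then $\omega$ is nondecreasing and
$\int_1^\infty\omega(r)r^{-2}dr<\infty$. Moreover, for every $c>0$ we have
$\omega(cr)\ge\omega_0(r)$ for all large $r$.

We use the classical fact \cite[Chapter IV, \S D]{K} that, for any
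nondecreasing $\omega_1\ge0$ with $\int_1^\infty\omega_1(r)r^{-2}dr<\infty$,
every interval supports a nonzero function whose Fourier transform is
$O(e^{-\omega_1(|\xi|)})$. Taking a tensor product, we find a nonzero smooth
$\psi$ on $\R^n$, supported in an arbitrarily small neighbourhood of $0$
inside $[-1,1]^n$, with
$$|\hat\psi(\xi)|\le C\exp\big(-\omega(|\xi|)-|\xi|^{1/2}\big).$$
Let $h\ne0$ be smooth and supported near $0\in\R$, and put
$$f(x+iy,t)=\psi(x)\psi(y)\,h(t+\tfrac12x\cdot y).$$
The kernel of $\hat f(\lambda)$ is a constant multiple of
$\hat\psi(-\lambda u/2\pi)\psi(v-u)$. For $l\in\mathbb Z^n$ and
$u\in l+[0,1]^n$, expand $\psi(v-u)$ in a Fourier series in $v$ on the cube
$l+[-1,2]^n$. This writes $\hat f(\lambda)$ as a sum, over
$l,j\in\mathbb Z^n$, of operators of rank at most one, with norms at most
$$C\,|\hat\psi(j/3)|\sup_{u\in l+[0,1]^n}|\hat\psi(-\lambda u/2\pi)| .$$
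For large $r$ there are $O(r^{2n})$ terms with $|l|,|j|\le r$, and the norms
of the other terms add up to at most $C_\lambda e^{-\omega(c_\lambda r)}$.
Hence, for all large $k$,
$$s_k(\lambda)\le C_\lambda\exp\big(-\omega(c'_\lambda k^{1/(2n)})\big)
\le C_\lambda\beta_k .$$
Increasing $C_\lambda$ takes care of the remaining $k$. \hfill$\Box$

\end{document}
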